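# Regular separators suffice for FC at every quantifier level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson, Schweikardt and Freydenberger characterized the regular languages definable in FC, the first-order logic of concatenation over the factors of a word. We extend their theorem in three directions at once: from definability to separation, to every level of quantifier alternation, and to any prevariety of regular constraints. It follows that FC-separability of regular languages is decidable. We also settle the existential-positive case, which they left open. A regular language is definable in that fragment if and only if it is expressible by a word equation, if and only if it is a finite union of products of letters, stars of words and $A^*$. For deterministic automata this is decidable in NL.

## 1. Introduction

### 1.1 Definitions

Fix a finite alphabet $A$ with $|A|\ge2$.

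In **FC** [2], variables range over the factors of the input word, which is denoted by a constant $\mathsf w$. Atoms are equations $x\doteq U$, where $x$ is a variable or $\mathsf w$, and $U$ is a string of letters, variables and $\mathsf w$. The full logic defines the same languages as the variant in [1]. For a class $\mathcal C$ of regular languages, $\mathrm{FC}[\mathcal C]$ also has atoms $x\in K$ for $K\in\mathcal C$.

A *cut* of $w$ is an integer $x$ with $0\le x\le|w|$, and $w[x,y]$ is the factor between cuts $x\le y$. In $\mathrm{FO}[\mathcal C]$, variables range over cuts, and there are constants $\min$ and $\max$. The atoms are $x\le y$ and $K(x,y)$, where $K$ is a single letter or a member of $\mathcal C$. The latter means that $x\le y$ and $w[x,y]\in K$. This logic defines only regular languages.

We write FO when $\mathcal C$ is empty. It is a notational variant of first-order logic with order, successor and endpoints, whose alternation hierarchy is the dot-depth hierarchy [7].

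A *fragment* $F$ is one of $\Sigma_k$ with $k\ge1$, its Boolean closure $\mathrm B\Sigma_k$, or all of first-order logic. A language $K$ *separates* $L_1$ from $L_2$ if $L_1\subseteq K$ and $K\cap L_2=\emptyset$. Definability of $L$ is separability of $L$ from its complement.

A *prevariety* is a Boolean algebra of regular languages closed under left and right quotients. A language is *bounded* if it is contained in some $u_1^*\cdots u_j^*$. Let $\mathcal B$ be the class of bounded regular languages, and let $\mathcal R=\{u^*:u\in A^*\}$. Finally, $\mathrm{SF}(\mathcal C)$ is the closure of $\mathcal C$ and the finite languages under Boolean operations and product.

### 1.2 Previous results

Thompson, Schweikardt and Freydenberger [1] proved that the following are equivalent for a regular language:

- it is FC-definable;
- it belongs to $\mathrm{SF}(\mathcal R)$;
- its syntactic morphism is group primitive;
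- its minimal automaton has no loop-step cycle.

They showed that deciding this is PSPACE-complete. They left fragments of FC open, singling out the existential-positive one.

A language is *expressible by a word equation* if it is the set of values of one variable in the solutions over $A^*$ of an equation. Karhumäki, Mignosi and Plandowski [3] showed that some regular languages are not expressible. Day, Ganesh, Grewal, Konefal and Manea [4] characterized expressibility for *thin* regular languages, those avoiding some factor, and gave partial results in general.

Place and Zeitoun [5] decided separation for $\mathrm{SF}(\mathcal C)$ when $\mathcal C$ is a finite prevariety, or a prevariety of group languages with decidable separation. Neither case covers $\mathcal R$. Moreover, an FC-definable separator need not be regular, so [1] does not reduce FC-separation to $\mathrm{SF}(\mathcal R)$-separation.

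### 1.3 New results

**Theorem 1 (collapse).** Let $\mathcal C$ be a prevariety and $F$ a fragment. Two regular languages are separable in $F\text{-}\mathrm{FC}[\mathcal C]$ if and only if they are separable in $F\text{-}\mathrm{FO}[\mathcal C\cup\mathcal B]$.

Let $\alpha:A^*\to M$ be a morphism onto a finite monoid. Call an idempotent **rich** if it is the image of two distinct words of equal length. Let $I$ be the ideal generated by the rich idempotents. It is computable from $\alpha$.

Regard $I$ as an alphabet $\Gamma$, with evaluation morphism $\beta:\Gamma^*\to M$. For $L$ recognized by $\alpha$, put
$$L^\sharp=\{\gamma\in\Gamma^+:\beta(\gamma)\in\alpha(L)\}.$$

**Theorem 2 (effective form).** Let $L_1,L_2$ be disjoint and recognized by $\alpha$, and let $F$ be a fragment. Then $L_1$ is $F$-FC-separable from $L_2$ if and only if $L_1^\sharp$ is $F$-FO-separable from $L_2^\sharp$. In particular, $L$ is $F$-FC-definable if and only if $L^\sharp$ is $F$-FO-definable.

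Separation is decidable for FO [10] and for its fragments $\Sigma_1,\mathrm B\Sigma_1,\Sigma_2,\mathrm B\Sigma_2,\Sigma_3$ [11–13]. Hence **separation of regular languages is decidable for FC and for the same five fragments of FC**. Section 6 gives a converse reduction, so at every level the FC and FO separation problems are equivalent.

The *$\mathcal C$-orbit* of an idempotent $e$ is the monoid of all $ese$ such that $\alpha^{-1}(e)$ is not $\mathcal C$-separable from $\alpha^{-1}(s)$ [5].

**Theorem 3 (constraints).** For a prevariety $\mathcal C$ and a regular language $L$, the following are equivalent:

1. $L$ is $\mathrm{FC}[\mathcal C]$-definable.
2. $L\in\mathrm{SF}(\mathcal C\cup\mathcal R)$.
3. For the syntactic morphism of $L$, the $\mathcal C$-orbit of every rich idempotent is aperiodic.

These conditions are decidable whenever $\mathcal C$-separation is.

The case $\mathcal C=\{\emptyset,A^*\}$ recovers the characterization by $\mathrm{SF}(\mathcal R)$ in [1], which our proofs do not use.

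Call a language a *polynomial* if it is a finite union of products of languages $\{a\}$, $u^*$ and $A^*$.

**Theorem 4 (existential case).** For regular languages, separability by a polynomial, by an existential-positive FC sentence, and by a language expressible by a word equation coincide.

The language of a complete DFA is a polynomial if and only if there are no reachable states $p,q$ such that:

- $q$ is reachable from $p$;
- two non-commuting words each label a loop at both $p$ and $q$;
- some word is accepted from $p$ but not from $q$.

This condition is decidable in NL.

**Theorem 5 (hierarchies).** For every $k\ge1$:

1. Some regular language is definable in $\Pi_k$-FC but not in $\Sigma_k$-FC.
2. Some FC-definable language is not definable in $\Sigma_k$-FC even with all regular constraints.

**Sources of ideas.** Sparse exponents are used against FC in [1], following Lynch [14]. Proposition 7 is an alternation-preserving relative of the collapse theorems for addition [15]. Passing to words over the monoid is in the spirit of [16]. Section 5 adapts the factor-replacement method of [3].

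## 2. Preliminaries

Bounded languages have polynomial growth. They are closed under subsets, finite unions, products and taking factors. We use three further facts.

**(B1)** $\mathcal B$ is the closure of the finite languages and $\mathcal R$ under union and product [6].

**(B2)** If a regular language is unbounded, its set of factors contains $\{u,v\}^*$ for some non-commuting $u,v$.

Indeed, otherwise the loops at each state of a trim automaton commute, so they are powers of one word. Every accepting path is a simple path with loops inserted, so the language is bounded.

**(B3)** Members of $\mathcal B$ and their complements are polynomials.

The first claim follows from (B1). For the second, if $H$ is the prefix closure of a nonempty $K\in\mathcal B$, then
$$A^*\setminus K=(H\setminus K)\cup(HA\setminus H)A^*.$$

Let $\mathrm{Eq}(x,y,x',y')$ mean that $x\le y$, $x'\le y'$ and $w[x,y]=w[x',y']$. The following translations are essentially those of [2], with attention to alternation.

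**Lemma 6.** Membership of a variable in a polynomial is existential-positive in FC. For every fragment $F$, in expressive power,
$$F\text{-}\mathrm{FO}[\mathcal C\cup\mathcal B]\ \subseteq\ F\text{-}\mathrm{FC}[\mathcal C]\ \subseteq\ F\text{-}\mathrm{FO}[\mathcal C,\mathrm{Eq}].$$

*Proof.* If $u=v^j$ with $v$ primitive, then $x\in u^*$ is expressed by
$$x\doteq\varepsilon\ \lor\ \exists y,z\,(x\doteq y^j\land y\doteq vz\land y\doteq zv).$$
Letters, $\{\varepsilon\}$, $A^*$, unions and products are immediate.

Negated equations are also existential-positive. The formula $x\ne\varepsilon$ says that $x$ begins with a letter. For a symbol $y$, the formula $x\ne yU$ says that $y$ is not a prefix of $x$, or that $x=yz$ for some $z\ne U$. Failure to be a prefix is witnessed by a mismatch or by $x$ being a proper prefix of $y$. Now use induction on the right-hand side.

For the first inclusion, represent cuts by prefixes of $\mathsf w$. Translate $K(x,y)$ as $\exists z\,(y\doteq xz\land z\in K)$. Its negation says that $y$ is a proper prefix of $x$, or that $\exists z\,(y\doteq xz\land z\notin K)$. For bounded $K$, use (B3).

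For the second inclusion, represent factors by pairs of cuts. Translate $x\doteq U$ by guessing the cuts that split $x$ and testing the pieces with Eq and the letter predicates. Constraints become atoms.

In both translations, domain formulas, atoms and their negations all have existential definitions. They therefore have universal definitions too, so substituting them preserves the fragment. ∎

## 3. Transfer from FC to FO

Let $\eta:A^*\to N$ be a morphism into a finite monoid. In the name of a logic, $\eta$ stands for the finite class of languages it recognizes. In this section $\Gamma$ is any finite alphabet.

Assign to each $c\in\Gamma$ a family of nonempty *blocks*
$$X_c(n)=u_0v_1^nu_1\cdots v_j^nu_j\qquad(n\ge1),$$
where $j$ and the words depend only on $c$. Fix $n_*\ge1$. Call $\bar n=(n_0,\dots,n_m)$ *admissible* if $n_0\ge n_*$ and $n_{i+1}\ge n_i+2$ for all $i<m$. For $\gamma=\gamma_0\cdots\gamma_{m-1}\in\Gamma^+$, put
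$$w(\gamma,\bar n)=X_{\gamma_0}(n_0)\cdots X_{\gamma_{m-1}}(n_{m-1}).$$
The unused entry $n_m$ only simplifies notation. These data form a **block system** if:

- **(S1)** $\eta(X_c(n))$ does not depend on $n$.
- **(S2)** For admissible $\bar n$, each block $X_{\gamma_i}(n_i)$ occurs exactly once as a factor of $w(\gamma,\bar n)$.

By (S1), $\bar\eta(c)=\eta(X_c(n))$ defines a morphism $\bar\eta:\Gamma^*\to N$.

**Proposition 7.** Fix a block system and a sentence $\varphi$ of $F\text{-}\mathrm{FC}[\eta]$. There is an $F\text{-}\mathrm{FO}[\bar\eta]$-definable $K\subseteq\Gamma^+$ such that, for every $\gamma\in\Gamma^+$, some admissible $\bar n$ satisfies
$$\gamma\in K\iff w(\gamma,\bar n)\models\varphi.$$

*Proof.* By Lemma 6, replace $\varphi$ with an equivalent sentence $\psi$ of $F\text{-}\mathrm{FO}[\eta,\mathrm{Eq}]$.

**Step 1: coordinates.** Write the cuts of $w(\gamma,\bar n)$ as pairs $(i,o)$ with $i<m$ and $0\le o<|X_{\gamma_i}(n_i)|$, together with $(m,0)$. Here $i$ is a cut of $\gamma$ and $o$ is an offset.

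Put $i^+=\min(i+1,m)$. The *local type* of a tuple $(i_h)_h$ is the atomic $\mathrm{FO}[\bar\eta]$-type of $(i_h,i_h^+)_h$ in $\gamma$. We claim:

> For admissible $\bar n$, each atomic relation on cuts $(i_h,o_h)$ is given by a Presburger formula in the numbers $o_h,n_{i_h}$. The formula depends only on the relation and the local type.

For fixed $c$, the length of $X_c(n)$ and its letter at offset $o$ are Presburger-definable from $n,o$. So is $\eta(X_c(n)[o,o'])$ from $n,o,o'$, because powers in $N$ are ultimately periodic.

The order on cuts is lexicographic. Consider the factor from $(i,o)$ to $(j,o')$. If $i=j$, it lies in one block or is empty. If $i<j$, it consists of a nonempty suffix of block $i$, the blocks between $i^+$ and $j$, and a possibly empty prefix of block $j$. The local type gives the $\eta$-image of the middle part. This handles the $\eta$-predicates.

Call the factor *long* if $j>i^+$. For factors that are not long, lengths and letters are Presburger-definable from the stated numbers. This handles the letter predicates and Eq for them.

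A long factor is not a letter. It contains a whole block, so by (S2) it occurs only once. Thus an Eq atom involving a long factor holds exactly when its two pairs of cuts coincide. The claim follows.

**Step 2: infinite exponents.** Let $V_m$ be the rational vector space with basis $\mathbf e_0,\dots,\mathbf e_m$. Order $G_m=V_m\times\mathbb Z$ by declaring $(v,z)>0$ when the highest-index nonzero coordinate of $v$ is positive, or when $v=0$ and $z>0$.

With $1=(0,1)$, this is a $\mathbb Z$-group. Presburger's theorem [17, §3.1] says that all $\mathbb Z$-groups are elementarily equivalent to $(\mathbb Z,+,<,0,1)$. It also says that every formula is equivalent, uniformly over them, to a Boolean combination of linear inequalities and congruences.

Define a structure $\mathfrak W_\gamma$ by the description and formulas of Step 1, but with offsets in $G_m$ and $n_i=(\mathbf e_i,0)$. Put
$$K=\{\gamma\in\Gamma^+:\mathfrak W_\gamma\models\psi\}.$$

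For fixed $\gamma$, the truth of $\psi$ is expressed by one Presburger formula in $\bar n$, since the coordinate $i$ ranges over a finite set. Our tuple satisfies the admissibility inequalities in $G_m$. By elementary equivalence, some admissible integer tuple gives the same truth value.

It remains to show that $K$ is definable in $F$. The construction commutes with Boolean operations, so we may assume $\psi\in\Sigma_k$.

**Step 3: the games.** Consider the game with $k$ rounds in which Spoiler picks $r$ elements per round, alternately in $\mathfrak A$ and $\mathfrak B$, starting in $\mathfrak A$. Duplicator answers in the other structure, and wins if the choices and constants form a partial isomorphism. Write $\mathfrak A\preceq_{k,r}\mathfrak B$ if she has a winning strategy.

By the Ehrenfeucht–Fraïssé theorem, $\preceq_{k,r}$ preserves $\Sigma_k$ sentences with at most $r$ variables per quantifier block. Conversely, over a finite signature, a class closed upwards under $\preceq_{k,r}$ is $\Sigma_k$-definable. So it suffices to prove
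$$\gamma\preceq_{k,r'}\gamma'\ \Longrightarrow\ \mathfrak W_\gamma\preceq_{k,r}\mathfrak W_{\gamma'},\qquad r'=1+r(2+5\cdot2^{kr}).$$

For a vector $v$, let $\mathrm{top}_d(v)$ retain its $d$ highest-index nonzero coordinates, or all of them if there are fewer, and set the rest to zero. If $t$ has at most $s$ nonzero coordinates, then
$$\mathrm{top}_d(t+v)=\mathrm{top}_d\bigl(t+\mathrm{top}_{d+s}(v)\bigr),\tag{1}$$
because $t$ cancels at most $s$ of the retained coordinates.

Duplicator runs an auxiliary game on $\gamma,\gamma'$, answering there with a winning strategy. Let $\pi$ be its current partial isomorphism. On vectors supported in its domain, let $\pi$ act linearly by $\mathbf e_i\mapsto\mathbf e_{\pi(i)}$. Since $\pi$ preserves order, this action commutes with $\mathrm{top}_d$.

Write the elements chosen in the main game as $(i_h,(x_h,z_h))$ and $(i'_h,(x'_h,z'_h))$. We count $\min$ and $\max$, whose offsets are zero, as chosen from the start. For this purpose Duplicator includes $0^+$ in the first auxiliary move. Her invariant $J_d$ is:

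- $\pi(i_h)=i'_h$, $\pi(i_h^+)=(i'_h)^+$ and $z_h=z'_h$ for all $h$;
- for all rationals $\mu_h$,
$$\pi\Bigl(\mathrm{top}_d\sum_h\mu_hx_h\Bigr)=\mathrm{top}_d\sum_h\mu_hx'_h,$$
where the left side is required to be defined.

Suppose $J_d$ holds with $d\ge5$. Take an integer affine form in the offsets and exponents $n_{i_h}$ of at most four chosen elements. Its values on the two sides have equal integer parts. By (1) with $s=4$, their vector parts have equal leading coefficients or both vanish. The values therefore have the same sign. They also have the same residue modulo every positive integer, since the vector parts are divisible. Quantifier elimination gives:

$(*)$ The offsets and exponents of any four corresponding elements satisfy the same Presburger formulas.

Local types agree too, and all relations have arity at most four. So $J_5$ at the end means that Duplicator wins. She starts with $d=5\cdot2^{kr}$. We show how she answers one element while passing from $J_{2d}$ to $J_d$, for $d\ge5$.

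**Step 4: answering an element.** The invariant is symmetric, so suppose Spoiler picks $(i,(x,z))$ in $\mathfrak W_\gamma$. Let $U$ be the span of the earlier vectors $x_h$.

Define the *level* of a vector as the index of its $d$-th highest nonzero coordinate, or $-1$ if there is none. Choose
$$y=x-\sum_h\nu_hx_h\in x+U$$
of minimum level, and put $t=\mathrm{top}_d(y)$. Then
$$\mathrm{top}_d(y+v)=\mathrm{top}_d(t+v)\qquad\text{for all }v\in U.\tag{2}$$
Indeed, if the level of $y$ is $-1$, then $y=t$. If it is $j\ge0$, minimality gives $y+v$ at least $d$ nonzero coordinates of index at least $j$. At all indices at least $j$, the vectors $y+v$ and $t+v$ agree.

Duplicator plays $i$, $i^+$ and the support of $t$ as Spoiler's choices in the auxiliary game. Her answer in the main game is
$$\bigl(\pi(i),(x',z)\bigr),\qquad x'=\pi(t)+\sum_h\nu_hx'_h.$$

To check $J_d$, it suffices to consider combinations in which $x$ has nonzero coefficient. Up to scaling, such a combination is $y+v$, where $v$ is a combination of the earlier vectors. Its counterpart is $\pi(t)+v'$, where $v'$ is the corresponding combination. By (2), (1) and $J_{2d}$,
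$$\begin{aligned}
\pi\bigl(\mathrm{top}_d(y+v)\bigr)&=\pi\bigl(\mathrm{top}_d(t+\mathrm{top}_{2d}\,v)\bigr)\\
&=\mathrm{top}_d\bigl(\pi(t)+\mathrm{top}_{2d}\,v'\bigr)=\mathrm{top}_d\bigl(\pi(t)+v'\bigr).
\end{aligned}$$
Thus $J_d$ holds. By $(*)$, whose proof did not use the ranges of the offsets, the new offset lies in the required range. So the answer is an element of $\mathfrak W_{\gamma'}$.

Finally, $t$ depends only on elements on Spoiler's side. Duplicator can therefore compute the vectors $t$ for all $r$ elements of a round before answering any of them. She then makes a single auxiliary move, of size at most $r'$, on that same side. Hence the auxiliary game respects the required alternation. ∎

## 4. Proofs of Theorems 1–3

Let $\alpha,I,\Gamma,\beta$ be as in §1.3. Assume $\eta=\rho\circ\alpha$ for a morphism $\rho$, and put $\bar\eta=\rho\circ\beta$.

Every element of $I$ has two distinct preimages of equal length, so every idempotent of $I$ is rich. We also have:

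**(R)** If $uv\ne vu$, then $\alpha(\{u,v\}^+)$ contains a rich idempotent.

Indeed, when $2^j>|M|$, two distinct words of $\{uv,vu\}^j$ have the same image. Raise both to a power that makes this image idempotent.

### 4.1 From words over $\Gamma$ to words over $A$

**Lemma 8.** There is a block system with $\alpha(X_c(n))=c$ for all $c\in\Gamma$ and $n\ge1$.

*Proof.* For each rich idempotent $e$, choose distinct words $p_e,q_e$ of equal length with image $e$. By taking powers, give all these words a common length $\ell$. Write each $c\in\Gamma$ as $\alpha(u)e\alpha(v)$ with $e$ rich, and put
$$X_c(n)=u\,p_e\,q_e^{\,n}\,p_e\,v.$$
Its image is $c$, which gives (S1). Call $q_e^n$ its *core*. Let $\delta$ bound the number of letters on either side of the core in all blocks, and put $n_*=2\delta+2$.

A *run* in a word is a maximal interval of length at least $\ell$ with period $\ell$. Every interval of length $\ell$ lies in exactly one run.

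Since $p_e\ne q_e$, the run through a core extends it by fewer than $\ell$ letters on each side. So, for any occurrence of $X_c(n)$ in any word, this run starts at an offset within the occurrence that depends only on $c$, and
$$n\ell\le\text{length of the run}<(n+2)\ell.\tag{3}$$
For distinct entries of an admissible tuple, these ranges are disjoint.

Consider any occurrence of block $i$ in $w(\gamma,\bar n)$. Its core has length at least $2\delta+2\ell$. The cores in the defining factorization leave gaps of at most $2\delta$ letters. So this core shares at least $\ell$ letters with the core of some block $j$ of that factorization, and the two lie in the same run.

By (3), $j=i$. The start of the run then shows that the two occurrences coincide. This proves (S2). ∎

### 4.2 From words over $A$ to words over $\Gamma$

Let $P$ be the set of words having no nonempty factor whose image is a rich idempotent. It is regular and closed under factors. By (B2) and (R), it is bounded.

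**Lemma 9.** There is a map $w\mapsto\widehat w$ from $A^*\setminus P$ to $\Gamma^+$ with $\beta(\widehat w)=\alpha(w)$ and the following property. For every sentence $\chi$ of $F\text{-}\mathrm{FO}[\bar\eta]$, some sentence $\chi'$ of $F\text{-}\mathrm{FO}[\eta,\mathcal B]$ satisfies
$$w\models\chi'\iff\widehat w\models\chi\qquad(w\notin P).$$

*Proof.* Let $W=(PA\cap AP)\setminus P$, the set of factor-minimal words outside $P$. It is bounded and regular, and each of its words maps to a rich idempotent.

No occurrence of a word of $W$ contains another. We can thus list all these occurrences in $w$ as intervals $[x_i,y_i]$, for $0<i<m$, with both endpoints strictly increasing. Since $w\notin P$, we have $m\ge2$. Add $x_0=y_0=0$ and $x_m=y_m=|w|$. Every $\alpha(w[x_i,y_i])$ is idempotent.

Define $\widehat w=\gamma_0\cdots\gamma_{m-1}$ by
$$\gamma_i=\alpha(w[x_i,y_{i+1}]).$$
Each of these factors contains a word of $W$, so $\gamma_i\in I$. Consecutive factors overlap in a word with idempotent image, so counting the overlap twice has no effect. Induction on $j$ gives
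$$\beta(\gamma_i\cdots\gamma_{j-1})=\alpha(w[x_i,y_j])\qquad(i<j).\tag{4}$$
In particular, $\beta(\widehat w)=\alpha(w)$.

Represent cut $i$ of $\widehat w$ by the pair $(x_i,y_i)$. The whole structure of $\widehat w$ then has a quantifier-free definition in $w$:

- **Domain.** The pairs are those satisfying $W(x,y)$, together with $(\min,\min)$ and $(\max,\max)$, which represent the constants.
- **Order.** Pairs are compared componentwise.
- **$\bar\eta$-predicates.** By (4), the value between cuts $i<j$ is $\eta(w[x_i,y_j])$. For $i=j$ it is $1$.
- **Letters.** For $s\le2$, let $P_s$ be the set of words with exactly $s$ occurrences of words of $W$. It is regular. Removing the last letter of each occurrence shows that $P_s\subseteq(PA)^sP$, so it is bounded. Given $i<j$, let $s$ count how many of $i,j$ lie outside $\{0,m\}$. Then $j=i+1$ and $\gamma_i=c$ hold exactly when $w[x_i,y_j]\in P_s\cap\alpha^{-1}(c)$.

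Substituting these definitions into $\chi$ preserves its fragment. ∎

### 4.3 The collapse

**Proposition 10.** For disjoint $L_1,L_2$ recognized by $\alpha$, the following are equivalent:

(a) $L_1$ is $F\text{-}\mathrm{FC}[\eta]$-separable from $L_2$.

(b) $L_1^\sharp$ is $F\text{-}\mathrm{FO}[\bar\eta]$-separable from $L_2^\sharp$.

(c) $L_1$ is $F\text{-}\mathrm{FO}[\eta,\mathcal B]$-separable from $L_2$.

*Proof.* For (a)⇒(b), apply Proposition 7 to a separating sentence and the blocks of Lemma 8. If $\gamma\in L_j^\sharp$, then every $w(\gamma,\bar n)$ lies in $L_j$. So the resulting $K$ separates $L_1^\sharp$ from $L_2^\sharp$.

For (b)⇒(c), apply Lemma 9 to a separating sentence $\chi$, and use
$$(L_1\cap P)(\min,\max)\ \lor\ \bigl(\neg P(\min,\max)\land\chi'\bigr).$$

Lemma 6 gives (c)⇒(a). ∎

**Proof of Theorem 1.** One direction is Lemma 6. For the other, let $\eta$ be the product of the syntactic morphisms of the finitely many constraints in a separating sentence. Every language recognized by $\eta$ is a Boolean combination of quotients of these constraints, so it lies in $\mathcal C$. Choose $\alpha$ recognizing both given languages and refining $\eta$, and apply Proposition 10. ∎

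**Proof of Theorem 2.** Take $\eta$ trivial in Proposition 10. For the last assertion, note that $L^\sharp$ and $(A^*\setminus L)^\sharp$ partition $\Gamma^+$, which is defined by $\min\ne\max$. ∎

**Proof of Theorem 3.** Let
$$\mathcal D=\{K\mathbin\triangle H:K\in\mathcal C,\ H\in\mathcal B\}.$$
This is the Boolean algebra generated by $\mathcal C\cup\mathcal B$, and it is a prevariety. By (B1), $\mathrm{SF}(\mathcal D)=\mathrm{SF}(\mathcal C\cup\mathcal R)$.

We use two results of [5], valid for every prevariety. First, $\mathrm{FO}[\mathcal D]$ defines exactly $\mathrm{SF}(\mathcal D)$. (That paper uses positions instead of cuts, which is immaterial for a quotient-closed class.) Second, a regular language lies in $\mathrm{SF}(\mathcal D)$ exactly when all $\mathcal D$-orbits of its syntactic morphism $\alpha$ are aperiodic.

The first result and Theorem 1 give (1)⇔(2). For (2)⇔(3), we compute the $\mathcal D$-orbit of an idempotent $e$.

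Suppose $e$ is not rich. Any $u,v\in\alpha^{-1}(e)$ commute, since $uv$ and $vu$ have equal length and image $e$. Hence $\alpha^{-1}(e)\in\mathcal B$, and the $\mathcal D$-orbit is $\{e\}$.

Suppose $e$ is rich. Its $\mathcal D$-orbit is contained in its $\mathcal C$-orbit, since $\mathcal C\subseteq\mathcal D$. Conversely, assume $ese$ is not in the $\mathcal D$-orbit. Then some $K\mathbin\triangle H\in\mathcal D$ separates $\alpha^{-1}(e)$ from $\alpha^{-1}(ese)$.

Since $\alpha^{-1}(e)$ grows exponentially, it contains a word $z$ that is not a factor of any word of $H$. Then $z^{-1}Kz^{-1}\in\mathcal C$ separates $\alpha^{-1}(e)$ from $\alpha^{-1}(s)$. So the two orbits are equal, which proves (2)⇔(3).

Richness is decidable by a product automaton, and $\mathcal C$-separation computes the orbits. ∎

## 5. Proof of Theorem 4

### 5.1 The three notions of separability

Polynomials are existential-positive in FC by Lemma 6. An existential-positive FC sentence becomes an existential formula over $A^*$ once we state that each variable is a factor of $\mathsf w$. By [3], every language defined by such a formula is expressible by a single equation.

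It remains to turn a word-equation separator into a polynomial. Let $E$ be the set of values of $x$ in the solutions of $U=V$, and suppose $E$ separates $L_1$ from $L_2$. Choose $\alpha$ recognizing both, and use the blocks of Lemma 8.

Fix $\gamma\in L_1^\sharp$, an admissible $\bar n$, and a solution $\sigma$ with $\sigma(x)=w(\gamma,\bar n)$. Put $z=\sigma(U)=\sigma(V)$. A *seam* is a cut of $z$ between the images of two consecutive symbols of $U$ or of $V$. Call $i$ *pinned* if some occurrence of block $i$ in $z$ has a seam strictly inside it.

The core of such an occurrence contains an interval of length $\ell$ starting within distance $\delta+\ell$ of the seam. By (3), the run through that interval determines $i$. So the number of pinned indices is at most
$$\kappa=|UV|\,(2\delta+2\ell+1),$$
independently of $\gamma$.

Choose an arbitrary word $t_i$ for each unpinned $i$. Define $f:A^*\to A^*$ by performing the following two operations simultaneously:

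- Insert $t_i$ at the start of every occurrence of an unpinned block $i$, in order of $i$ if several start together.
- Delete every original letter covered by such an occurrence.

No such occurrence in $z$ crosses a seam, and $f$ fixes single letters. Thus $f(z)$ can be computed symbol by symbol along either $U$ or $V$, and $y\mapsto f(\sigma(y))$ is again a solution. By (S2), it follows that replacing the unpinned blocks of $w(\gamma,\bar n)$ by arbitrary words always gives a word of $E$.

Let $K_\gamma\subseteq\Gamma^*$ be obtained from $\gamma$ by replacing each unpinned letter with $\Gamma^*$. We have shown that $\beta(K_\gamma)\subseteq\alpha(E)$. Since $\alpha$ recognizes $L_2$, the language $K_\gamma$ is disjoint from $L_2^\sharp$.

Each $K_\gamma$ contains $\gamma$ and is $\Sigma_1$-FO-definable. There are only finitely many of them, since each retains at most $\kappa$ letters. Their union separates $L_1^\sharp$ from $L_2^\sharp$. By Proposition 10, a sentence of $\Sigma_1\text{-}\mathrm{FO}[\mathcal B]$ separates $L_1$ from $L_2$.

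Such a sentence defines a polynomial. To see this, intersect the syntactic congruences of $\{\varepsilon\}$, the letters and the bounded languages it mentions. Each class is bounded or has bounded complement, so it is a polynomial by (B3).

Split an accepted word at the witnessing cuts, and replace each piece by its class. Every word in the resulting product is accepted. Only finitely many products arise, and their union is the language.

### 5.2 The automaton criterion

We use the Pin–Weil characterization of dot-depth $1/2$ [9] in the following form. Let $K\subseteq\Gamma^+$ be recognized by a morphism $\beta$ onto a finite semigroup $S$. Then $K$ is $\Sigma_1$-FO-definable if and only if
$$set\in\beta(K)\ \Longrightarrow\ seret\in\beta(K)$$
for all idempotents $e\in S$, all $r\in S$ and all $s,t\in S^1$.

Let $L$ be the language of the DFA, and let $\alpha$ be its transition morphism. By §5.1 and Proposition 10, $L$ is a polynomial exactly when $L^\sharp$ is $\Sigma_1$-FO-definable. With $S=I$, this is equivalent to
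$$set\in\alpha(L)\ \Longrightarrow\ seret\in\alpha(L)\qquad(e\text{ rich},\ r,s,t\in M).\tag{5}$$
We may quantify over $M$ because $s,r,t$ can be replaced by $se,er,et\in I$.

Suppose (5) fails, and let $q_0$ be the initial state. Put $p=q_0\cdot se$ and $q=p\cdot re$. Two distinct preimages of $e$ of equal length do not commute, and they loop at both states. A preimage of $t$ is accepted from $p$ but not from $q$. So the forbidden pattern occurs.

Conversely, suppose the pattern occurs. By (R), some rich idempotent $e$ fixes both $p$ and $q$. Let $s$ lead from $q_0$ to $p$, let $r$ lead from $p$ to $q$, and let $t$ be the image of the distinguishing word. Then (5) fails.

Replacing the loops $u,v$ by $uv,vu$, we may search for two distinct loops of equal length. All required words can then be guessed letter by letter while storing a constant number of states. Since NL is closed under complement, the criterion is in NL. ∎

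## 6. Proof of Theorem 5 and the converse reduction

Fix distinct letters $a,b\in A$. We use the strictness of the dot-depth hierarchy [7, 8, 11]: for each $k$, some $K\subseteq\{1,2\}^+$ is $\Pi_k$-FO-definable but not $\Sigma_k$-FO-definable.

**Part 1.** For $\Gamma=\{1,\dots,g\}$, the words $X_c(n)=ba^nb^c$ form a block system for trivial $\eta$. For a regular $K\subseteq\Gamma^+$, let $L_K$ consist of all $w(\gamma,\bar n)$ with $\gamma\in K$ and arbitrary positive exponents. This language is regular, and each of its words determines $\gamma$.

In a word of $L_{\Gamma^+}$, the cuts of $\gamma$ correspond to the occurrences of $ba$, together with $\max$. The letter $c$ is detected by the bounded predicate $ba^+b^c$ between their starting cuts. As in Lemma 9, sentences about $\gamma$ translate into $\mathrm{FO}[\mathcal B]$, and hence into FC, within the same fragment.

Together with Proposition 7, this shows that $K_1,K_2$ are $F$-FO-separable exactly when $L_{K_1},L_{K_2}$ are $F$-FC-separable. This is the converse reduction announced after Theorem 2.

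The language $L_{\Gamma^+}$ is $\Pi_1$-FO-definable. Its words use only $a$ and $b$, begin with $ba$, end with some $ab^c$ for $c\in\Gamma$, and avoid $aba$ and $b^{g+2}$. For $K$ in $\Pi_k$ but not $\Sigma_k$, the language $L_K$ is therefore $\Pi_k$-FC-definable. By Proposition 7, it is not $\Sigma_k$-FC-definable.

**Part 2.** Take the same $K\subseteq\{1,2\}^+$. A *cell* is a word $ba^iba^jb$ with $i,j\ge1$. Read it as $1$ if $i<j$, as $2$ if $i>j$, and as $\varepsilon$ if $i=j$. Let $L'$ consist of the products of cells whose reading belongs to $K$.

This language is FC-definable. Internal cell boundaries are the middles of the factors $bb$, and FC can compare powers of $a$. So a sentence for $K$ can be relativized to the cells with $i\ne j$.

Suppose $L'$ is definable in $\Sigma_k\text{-}\mathrm{FC}[\eta]$ for some $\eta:A^*\to N$. Choose $h\ge1$ such that all $h$-th powers in $N$ are idempotent. With $z=a^{hn}$, put
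$$X_1(n)=b\,z\,b\,za^h\,b\,(bzbzb)^{h-1},\qquad X_2(n)=b\,za^h\,b\,z\,b\,(bzbzb)^{h-1}.$$

Both have the idempotent image $\eta(ba^hba^hb)^h$, so (S1) holds. For admissible $\bar n$, the factor $ba^{h(n_i+1)}b$ of block $i$ occurs exactly once in $w(\gamma,\bar n)$, so (S2) holds.

The reading of $w(\gamma,\bar n)$ is $\gamma$. By Proposition 7, $K$ is definable in $\Sigma_k\text{-}\mathrm{FO}[\bar\eta]$. But $\bar\eta$ is constant on $\Gamma^+$, so its predicates are quantifier-free definable from the order. Thus $K$ is $\Sigma_k$-FO-definable, a contradiction. ∎
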